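\documentclass{article}

\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[shortlabels]{enumitem}
\usepackage{titlesec}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\setlist[enumerate,1]{label=\textup{(\arabic*)}, ref=(\arabic*)}
\titlelabel{\thetitle.\quad}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\disc}{\mathrm{disc}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cL}{\mathcal{L}}

\title{On high discrepancy large sets of Steiner systems}
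\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Ai, He, Im and Lee showed that every $2$-edge-colored complete graph of large even order splits into perfect matchings that all have high discrepancy. We prove such a theorem for Steiner systems of every strength $t$. If $k-t\ge\gamma(t)$ and $n$ is large and admissible, then every $r$-colored complete $k$-uniform hypergraph on $n$ vertices splits into Steiner systems $S(t,k,n)$, each of normalized discrepancy at least $c(t,r)>0$. Here $\gamma(t)=O(t^{0.525})$ is the threshold in the problem of von zur Gathen and Roche on polynomials with two values. The case $t=1$ is a discrepancy version of Baranyai's theorem with a constant independent of $k$. The conclusion holds for all $k>t$ when $r$ is large in terms of $t$, and it fails for $r=2$ whenever $k=t+1\ge3$.

These results rest on an asymptotically exact min--max formula, valid for all $k>t$ and all bounded weightings of the $k$-sets. The largest deviation from the mean that all members of a decomposition can achieve simultaneously is the $L^1$-distance from the weighting to the functions of degree at most $t$.
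\end{abstract}

\section{Introduction}\label{sec:intro}

Combinatorial discrepancy theory asks how evenly one coloring can be spread over all members of a family of sets. For subgraphs of an edge-colored complete graph, the question goes back to Erd\H{o}s and Spencer~\cite{ES} and to Erd\H{o}s, F\"uredi, Loebl and S\'os~\cite{EFLS}. Much is now known about finding a single spanning structure in which some color is over-represented. See~\cite{BCJP,CGK} for graphs and~\cite{Han,LMX} for perfect matchings in hypergraphs.

Ai, He, Im and Lee~\cite{AHIL} asked for an entire decomposition of the host graph into such structures. They proved that every $2$-edge-coloring of a large complete graph of even order has a $1$-factorization in which all the perfect matchings have high discrepancy. Xue and Zhou~\cite{XZ} then determined the obstructions in complete bipartite graphs.

A $1$-factorization is the first case of a classical object of design theory. For $1\le t<k$, a \emph{Steiner system} $S(t,k,n)$ is a family of $k$-subsets of $[n]$, called blocks, such that every $t$-set lies in exactly one block. A \emph{large set} is a partition of $\binom{[n]}{k}$ into such systems. We call $n$ \emph{admissible} if $\binom{k-i}{t-i}$ divides $\binom{n-i}{t-i}$ for all $0\le i<t$, which is necessary for a Steiner system to exist. For $t=1$, large sets are $1$-factorizations of complete hypergraphs, and they exist by Baranyai's theorem~\cite{Baranyai}. Keevash~\cite{Keevash2} proved that they exist for all $t<k$ and all large admissible $n$.

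\begin{definition}
Let $\chi:\binom{[n]}{k}\to[r]$ be a coloring. The \emph{(normalized) discrepancy} of a nonempty family $S\subseteq\binom{[n]}{k}$ is
\[
\disc(S):=r\cdot\max_{j\in[r]}\frac{|S\cap\chi^{-1}(j)|}{|S|}-1.
\]
\end{definition}

For $r=2$ this is the quantity studied in~\cite{AHIL}. When $t\ge2$, even one system of high discrepancy need not exist. Gishboliner, Glock and Sgueglia~\cite{GGS} proved that every coloring of triples with $r\ge3$ colors contains a Steiner triple system of discrepancy $\Omega(1)$. They also showed that this is false for $r=2$, and described the exceptional colorings. We know of no earlier positive result for any other parameters with $t\ge2$, and of none for decompositions with $k\ge3$.

In this paper, we treat the decomposition problem for all $t$. It turns out to be governed by the following arithmetic quantity.

\begin{definition}\label{def:gamma}
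Let $\gamma(t)$ be the least positive integer $\gamma$ such that, for every $s\in[t]$, each real polynomial of degree at most $s$ that maps $\{0,1,\dots,s+\gamma\}$ into $\{0,1\}$ is constant.
\end{definition}

Such polynomials were studied by von zur Gathen and Roche~\cite{GR} in connection with the degree of symmetric Boolean functions. Their argument bounds $\gamma(t)$ by a gap between consecutive primes (Lemma~\ref{lem:prime}). Together with the theorem of Baker, Harman and Pintz~\cite{BHP}, it gives
\[
\gamma(1)=1,\qquad \gamma(2)=\dots=\gamma(5)=2,\qquad \gamma(t)=O(t^{0.525}).
\]
Their computations show that $\gamma(t)\le4$ for $t\le124$, and they made a conjecture which says that $\gamma$ is bounded. See Sun and Wang~\cite{SW} for recent progress beyond the prime gap method. Our main result is the following.

\begin{theorem}\label{thm:main}
For all $t\ge1$ and $r\ge2$ there is $c=c(t,r)>0$ with the following property. Let $k\ge t+\gamma(t)$, and let $n$ be admissible and sufficiently large in terms of $k$ and $r$. Then every $r$-coloring of $\binom{[n]}{k}$ has a large set $\cL$ of Steiner systems $S(t,k,n)$ such that $\disc(S)\ge c$ for every $S\in\cL$.
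\end{theorem}

The main theorem of~\cite{AHIL} is the case $(t,k,r)=(1,2,2)$. Since $c$ does not depend on $k$, we obtain the following form of Baranyai's theorem.

\begin{corollary}
There is an absolute constant $c>0$ such that, for every $k\ge2$ and every sufficiently large multiple $n$ of $k$, each $2$-coloring of $\binom{[n]}{k}$ has a $1$-factorization whose perfect matchings all have discrepancy at least $c$.
\end{corollary}

We deduce Theorem~\ref{thm:main} from a formula that holds for all parameters and all weightings. For $f:\binom{[n]}{k}\to\RR$, write $\EE f$ for the average of $f$ and $\EE_Sf$ for its average over a family $S$. A function $g$ has \emph{degree at most $t$} if it is a linear combination of the functions $B\mapsto\one[T\subseteq B]$ with $|T|\le t$. The proportion of blocks that contain such a set $T$ is the same in any $S(t,k,n)$ as in $\binom{[n]}{k}$. Hence
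\begin{equation}\label{eq:design}
\EE_Sg=\EE g\qquad\text{for every Steiner system $S$ and every $g$ of degree at most $t$.}
\end{equation}
Let $d_t(f)$ be the minimum of $\EE|f-g|$ over all $g$ of degree at most $t$. The next theorem says that \eqref{eq:design} is the only obstruction, with no loss in the constant.

\begin{theorem}\label{thm:minmax}
Let $1\le t<k$ and $\varepsilon>0$, and let $n$ be admissible and sufficiently large. Then every $f:\binom{[n]}{k}\to[-1,1]$ satisfies
\[
d_t(f)-\varepsilon\ \le\ \max_{\cL}\ \min_{S\in\cL}\ \bigl|\EE_Sf-\EE f\bigr|\ \le\ d_t(f),
\]
where $\cL$ ranges over all large sets of Steiner systems $S(t,k,n)$.
\end{theorem}

Our last theorem concerns the block sizes that Theorem~\ref{thm:main} leaves out. Call $(t,k,r)$ \emph{forcing} if there is $c>0$ such that, for all large admissible $n$, every $r$-coloring of $\binom{[n]}{k}$ has a large set whose members all have discrepancy at least $c$. At the other extreme, call $(t,k,r)$ \emph{balanceable} if for all large admissible $n$ there is an $r$-coloring in which every $S(t,k,n)$ has discrepancy $O(1/n)$.

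\begin{theorem}\label{thm:small}
The following statements hold.
\begin{enumerate}
\item\label{it:many} For every $t$ there is $r_0(t)$ such that $(t,k,r)$ is forcing for all $k>t$ and $r\ge r_0(t)$.
\item\label{it:three} One can take $r_0(2)=r_0(3)=3$.
\item\label{it:two} The triple $(t,t+1,2)$ is balanceable for every $t\ge2$.
\item\label{it:unbounded} For every $r\ge2$, the triple $(t,t+1,r)$ is balanceable for infinitely many $t$.
\end{enumerate}
\end{theorem}

Thus, for each $t$, all but finitely many pairs $(k,r)$ give a forcing triple. For $t\le3$ the answer is complete: the only exceptions are triple systems and quadruple systems with two colors. For two colors it is complete when $t\le5$. The case $t=2$ of \ref{it:three} extends the theorem of~\cite{GGS} for $r\ge 3$ from one triple system to a large set. In Section~\ref{sec:concluding} we show that $\gamma$ is the optimal non-decreasing threshold when deviations are measured from the actual density of a color.

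To prove Theorem~\ref{thm:minmax}, we turn a dual solution of the linear program defining $d_t(f)$ into a fractional large set. We then round it using the matching theorem of Ehard, Glock and Joos~\cite{EGJ} and Keevash's decomposition theorem~\cite{Keevash2,Keevash3}. For Theorem~\ref{thm:main} we must show that a Boolean function that is far from constant is also far from degree $t$. Boolean functions that have degree at most $t$ exactly were studied by Filmus and Ihringer~\cite{FI}. Filmus~\cite{Filmus} showed that they depend on boundedly many points when $k\ge2t$, and that this fails for smaller $k$. The parameter of von zur Gathen and Roche also appears in his work, for other sets of values. We need a robust statement that holds far below $k=2t$. We obtain it by using sampling and Ramsey's theorem to pass to a divisibility problem for polynomials in many variables, which we then reduce to two variables.

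\section{Preliminaries}\label{sec:prelim}

\subsection{Notations}

We identify a hypergraph with its edge set, and $a=b\pm c$ means $|a-b|\le c$. The \emph{density} of $A\subseteq\binom{[n]}{k}$ is $\EE\one_A$, and we write $d_t(A):=d_t(\one_A)$. Put
\[
N:=\binom{n-t}{k-t}\qquad\text{and}\qquad \beta:=\binom nt\Big/\binom kt .
\]
A large set consists of $N$ systems with $\beta$ blocks each, and $N\beta=\binom nk$. Unless stated otherwise, asymptotic notation refers to $n\to\infty$ with the other parameters, including $k$, fixed. It is uniform over all colorings and bounded weightings.

\subsection{Probabilistic inequalities}

\begin{lemma}[McDiarmid's inequality~\cite{McDiarmid}]\label{lem:McD}
Let $F$ be a function of finitely many independent random variables, and suppose that changing the $i$th variable changes $F$ by at most $c_i$. Then $\PP(|F-\EE F|\ge\lambda)\le2\exp(-2\lambda^2/\sum_ic_i^2)$ for all $\lambda>0$.
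\end{lemma}

The next inequality is the counting form of a theorem of Erd\H{o}s~\cite{Erdos}. It follows by applying Jensen's inequality once in each coordinate.

\begin{lemma}\label{lem:box}
Let $\Omega$ be a finite probability space, and let $\psi:\Omega^\ell\to\{0,1\}$ have mean $p$. Choose $w_{i,a}\in\Omega$ independently for $i\in[\ell]$ and $a\in[L]$. Then with probability at least $p^{L^\ell}$ we have $\psi(w_{1,a_1},\dots,w_{\ell,a_\ell})=1$ for all $a_1,\dots,a_\ell\in[L]$.
\end{lemma}

\subsection{Decompositions of complete hypergraphs}\label{subsec:decomp}

For a function $\omega$ on the edges of a hypergraph and a set $\cM$ of edges, let $\omega(\cM):=\sum_{e\in\cM}\omega(e)$.

\begin{lemma}[Ehard, Glock and Joos~{\cite[Theorem 1.2]{EGJ}}]\label{lem:EGJ}
Let $\delta\in(0,1)$, $\kappa\ge2$ and $\zeta=\delta/(50\kappa^2)$, and let $\Delta$ be sufficiently large. Let $\cH$ be a $\kappa$-uniform hypergraph with maximum degree at most $\Delta$ and at most $\exp(\Delta^{\zeta^2})$ edges, in which any two vertices lie in at most $\Delta^{1-\delta}$ common edges. Let $\mathcal W$ be a set of at most $\exp(\Delta^{\zeta^2})$ functions $\omega:\cH\to\RR_{\ge0}$, each satisfying $\omega(\cH)\ge\Delta^{1+\delta}\max_e\omega(e)$. Then $\cH$ has a matching $\cM$ with $\omega(\cM)=(1\pm\Delta^{-\zeta})\omega(\cH)/\Delta$ for all $\omega\in\mathcal W$.
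\end{lemma}

We use Keevash's encoding of large sets as hypergraph decompositions. Let $X=[n]$, let $Y$ be a disjoint set of size $n-t$, and list the $(k-t)$-subsets of $Y$ as $J_1,\dots,J_N$. For $B\in\binom Xk$ and $i\in[N]$, define the \emph{tile}
\[
H(B,i):=\{B\}\cup\Bigl\{T\cup J_i: T\in\tbinom Bt\Bigr\}.
\]
Let $G$ be the union of all tiles. It consists of the $k$-subsets of $X\cup Y$ that meet $X$ in exactly $k$ or exactly $t$ points. A set of tiles partitions $G$ if and only if the families $S_i=\{B: H(B,i)\text{ is in the set}\}$, for $i\in[N]$, form a large set.

For a $(k-1)$-set $Z\subseteq X\cup Y$ and $U\in\{X,Y\}$, let $\Gamma(Z,U):=\{Z\cup\{u\}:u\in U\setminus Z\}$. This family is either contained in $G$ or disjoint from $G$. In the first case we call it a \emph{star}. We say that $G'\subseteq G$ is \emph{$(\rho,\xi,s)$-typical} if, for every $j\in[s]$, every $U\in\{X,Y\}$ and all distinct $Z_1,\dots,Z_j$ such that each $\Gamma(Z_l,U)$ is a star,
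\[
\bigl|\{u\in U: Z_l\cup\{u\}\in G'\text{ for all }l\in[j]\}\bigr|=(\rho^j\pm\xi)n.
\]

\begin{lemma}[Keevash~\cite{Keevash2,Keevash3}]\label{lem:Keevash}
For all $1\le t<k$ there is $s\ge1$ such that for every $\rho\in(0,1)$ there is $\xi>0$ with the following property. Let $n$ be admissible and sufficiently large, and let $G'$ be obtained from $G$ by deleting pairwise disjoint tiles. If $G'$ is $(\rho,\xi,s)$-typical, then $G'$ can be partitioned into tiles.
\end{lemma}

This is a special case of~\cite[Theorem 3.2]{Keevash3}, which is in turn a case of~\cite[Theorem 7.8]{Keevash2}. We explain the translation into the terms of~\cite[Definition 3.1]{Keevash3}. Let $H$ be a tile, with its vertex partition $\mathcal P=(B,J_i)$. Then $G'$ is an $(H,\mathcal P)$-blowup with parts $X$ and $Y$, and the $\mathcal P$-partite copies of $H$ are the tiles. The cited theorem decomposes $G'$ into such copies provided that it is $(H,\mathcal P)$-divisible, its two edge types have density greater than some fixed $d>0$, and it is $(c,s)$-typical in the sense of that paper. Here $s$ depends only on $H$, and $c>0$ only on $H$ and $d$. Our hypothesis with $j=1$ shows that both densities are $\rho\pm2\xi$, so the last two conditions hold for small $\xi$. Divisibility requires the degree vector of each vertex set to lie in a prescribed subgroup of $\mathbb Z^2$, and it holds for every disjoint union of tiles. It holds for $G$ because large sets exist~\cite[Theorem 1.2]{Keevash2}, and therefore for $G'$ by subtraction.

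\subsection{Ramsey-type results}

The first statement follows by applying the product Ramsey theorem~\cite{GRS} once for each possible vector of intersection sizes.

\begin{lemma}\label{lem:Ramsey}
For all $\ell,m,r$ there is $L=L(\ell,m,r)$ with the following property. Let $V_1,\dots,V_m$ be disjoint sets of size $L$, and color the $\ell$-subsets of their union with $r$ colors. Then there are sets $U_i\subseteq V_i$ of size $2\ell$ such that the color of an $\ell$-set $I\subseteq\bigcup_iU_i$ depends only on $(|I\cap U_1|,\dots,|I\cap U_m|)$.
\end{lemma}

\begin{lemma}[Erd\H{o}s and Rado~\cite{ER}]\label{lem:canonical}
For every $k$ there is $M$ with the following property. For every coloring of $\binom{[M]}{k}$, with any number of colors, there are a set $U\subseteq[M]$ of size $2k$ and a set $J\subseteq[k]$ such that two $k$-subsets of $U$ have the same color if and only if their $i$th smallest elements coincide for every $i\in J$.
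\end{lemma}

\subsection{Polynomials with two values}

We include the short argument of von zur Gathen and Roche, since we will use it again.

\begin{lemma}[\cite{GR}]\label{lem:prime}
If $p$ is prime and $u:\{0,\dots,p-1\}\to\{0,1\}$ satisfies $\sum_j(-1)^j\binom{p-1}{j}u(j)=0$, then $u$ is constant. Consequently, $\gamma(t)$ is at most the largest difference between consecutive primes $p'<p$ with $p'\le t+1$.
\end{lemma}

\begin{proof}
Since $\binom{p-1}{j}\equiv(-1)^j\pmod p$, the sum $\sum_ju(j)$ is divisible by $p$, so it equals $0$ or $p$. Now let $\gamma$ be the largest difference in the statement, and let $s\in[t]$. There is a prime $p$ with $s+2\le p\le s+\gamma+1$. The $(p-1)$st finite difference of a polynomial of degree at most $s$ vanishes. If the polynomial maps $\{0,\dots,s+\gamma\}$ into $\{0,1\}$, it therefore takes the same value at $p>s$ points, and so is constant.
\end{proof}

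In the other direction, the polynomial $x(3-x)/2$ shows that $\gamma(t)\ge2$ for $t\ge2$.

\section{Proof of main results}

\subsection{Proof of Theorem~\ref{thm:minmax}}

We first show that a bounded fractional large set can be rounded while approximately preserving the weight of each of its members.

\begin{lemma}\label{lem:round}
Let $1\le t<k$ and $\varepsilon\in(0,1)$, and let $n$ be admissible and sufficiently large. Suppose that $x_1,\dots,x_N:\binom{[n]}{k}\to[0,2]$ satisfy
\begin{equation}\label{eq:fractional}
\sum_{i\in[N]}x_i(B)=N\quad\text{for every $k$-set $B$},\qquad
\sum_{B\supseteq T}x_i(B)=N\quad\text{for every $i$ and every $t$-set $T$}.
\end{equation}
Then for every $f:\binom{[n]}{k}\to[-1,1]$ there is a large set $\{S_1,\dots,S_N\}$ with $\EE_{S_i}f=\EE[x_if]\pm\varepsilon$ for all $i\in[N]$.
\end{lemma}

\begin{proof}
We follow the standard scheme of reserving a random subgraph, covering almost everything else, and decomposing what is left. Let $\rho=\varepsilon/3$, and take $s$ and $\xi$ from Lemma~\ref{lem:Keevash}. Put
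\[
\kappa=\binom kt+1,\qquad D=\tfrac12(1-\rho)^{\kappa-1}N,\qquad \mu_i=\EE[x_if].
\]
By \eqref{eq:fractional} we have $\EE x_i=1$, so $|\mu_i|\le1$. Each tile has $\kappa$ edges, and each edge of $G$ lies in exactly $N$ tiles. Two distinct edges lie in at most $\binom{n-t-1}{k-t-1}=O(N/n)$ common tiles.

Form $R\subseteq G$ by including each edge with probability $\rho$, and \emph{activate} each tile $H(B,i)$ with probability $x_i(B)/2$. All these choices are independent. Let $\cH$ be the $\kappa$-uniform hypergraph on the vertex set $G\setminus R$ whose edges are the active tiles disjoint from $R$. For $i\in[N]$, let $\omega_i$ give weight $f(B)+2$ to each tile $H(B,i)$, and weight $0$ to each tile $H(B,i')$ with $i'\ne i$.

\begin{claim}\label{clm:random}
With probability $1-o(1)$, the following hold.
\begin{enumerate}[label=\textup{(\alph*)}]
\item $R$ is $(\rho,n^{-1/3},s)$-typical.
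\item Every vertex of $\cH$ has degree $D\pm Nn^{-1/3}$.
\item $\omega_i(\cH)=(1-\rho)D\beta(\mu_i+2)\pm n^{k-1/3}$ for every $i\in[N]$.
\end{enumerate}
\end{claim}

\begin{proof}[Proof of Claim~\ref{clm:random}]
There are polynomially many conditions. We show, using Lemma~\ref{lem:McD}, that each fails with probability $\exp(-\Omega(n^{1/3}))$.

For (a), ignore the $O(1)$ points of $Z_1\cup\dots\cup Z_j$. The sets $Z_l\cup\{u\}$ for the remaining points $u\in U$ are distinct edges of $G$. So the count in question is binomial with parameters $n-O(1)$ and $\rho^j$, and the bound follows.

For (b), fix $e\in G$ and condition on $e\notin R$. By \eqref{eq:fractional}, the expected degree of $e$ is $D$. Each of the $N$ tiles containing $e$ affects this degree by at most $1$ through its activation. The choice of whether another edge $e'$ lies in $R$ affects it by at most the number of tiles containing both $e$ and $e'$. These numbers are $O(N/n)$ and their sum is at most $\kappa N$. Hence the squared effects sum to $O(N^2/n)$, which suffices.

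For (c), the expectation of $\omega_i(\cH)$ is $\frac12(1-\rho)^\kappa\binom nk(\mu_i+2)=(1-\rho)D\beta(\mu_i+2)$. The choices for an edge $B\subseteq X$ and for a tile $H(B,i)$ have effect at most $3$ each. The choice for an edge $T\cup J_i$ has effect at most $3N$, and no other choice matters. The squared effects sum to $O(n^k+n^tN^2)=O(n^{2k-1})$, which again suffices.
\end{proof}

Fix an outcome as in the claim, and let $\Delta=D+Nn^{-1/3}=\Theta(n^{k-t})$. For each star $\Gamma$, let $\omega_\Gamma$ give weight $|H\cap\Gamma|$ to a tile $H$. By (a) and (b),
\[
\omega_\Gamma(\cH)=\sum_{e\in\Gamma\setminus R}\deg_{\cH}(e)=(1+o(1))\Delta|\Gamma\setminus R|=\Omega(n\Delta).
\]
By (c), also $\omega_i(\cH)=\Omega(n\Delta)$. All these weight functions are bounded, there are polynomially many of them, and the codegrees of $\cH$ are $O(\Delta/n)$. So Lemma~\ref{lem:EGJ} applies with $\delta=1/(2k)$. It gives a set $\cM$ of pairwise disjoint tiles avoiding $R$ such that, for every star $\Gamma$ and every $i\in[N]$,
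\begin{equation}\label{eq:matching}
\omega_\Gamma(\cM)=(1+o(1))|\Gamma\setminus R|,\qquad
\omega_i(\cM)=(1-\rho+o(1))\beta(\mu_i+2).
\end{equation}

Let $G'$ be the set of edges of $G$ not covered by $\cM$. Then $R\subseteq G'$, and by \eqref{eq:matching} each star contains $o(n)$ edges of $G'\setminus R$. Together with (a), this shows that $G'$ is $(\rho,o(1),s)$-typical. By Lemma~\ref{lem:Keevash}, we can extend $\cM$ to a partition of $G$ into tiles. Let $\{S_1,\dots,S_N\}$ be the corresponding large set.

Fix $i\in[N]$. Summing over the stars $\Gamma(T'\cup J_i,X)$ with $T'\in\binom{X}{t-1}$, we see that $G'$ has $(\rho+o(1))\binom nt$ edges of the form $T\cup J_i$. So $(\rho+o(1))\beta$ blocks of $S_i$ do not come from $\cM$. The function $f+2$ takes values in $[1,3]$, and hence \eqref{eq:matching} gives
\[
\EE_{S_i}f+2=(1-\rho)(\mu_i+2)+\rho\theta_i+o(1)
\]
for some $\theta_i\in[1,3]$. Therefore $|\EE_{S_i}f-\mu_i|\le2\rho+o(1)\le\varepsilon$.
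\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:minmax}]
We may assume that $\varepsilon<1$. By linear programming duality, there is a function $\psi:\binom{[n]}{k}\to[-1,1]$ such that $\EE[\psi f]=d_t(f)$ and $\EE[\psi g]=0$ for all $g$ of degree at most $t$. In particular, $\sum_{B\supseteq T}\psi(B)=0$ for every $t$-set $T$. Let $s_i=1$ for $i\le\lfloor N/2\rfloor$, and let $s_i=-\lfloor N/2\rfloor/\lceil N/2\rceil$ for the other $i\in[N]$. Then $\sum_is_i=0$, so the functions $x_i=1+s_i\psi$ satisfy \eqref{eq:fractional}. Lemma~\ref{lem:round} gives a large set with
\[
\EE_{S_i}f-\EE f=s_id_t(f)\pm\varepsilon/2\qquad\text{for all }i\in[N].
\]
As $|s_i|\ge1-2/N$ and $d_t(f)\le1$, this proves the lower bound.

For the upper bound, let $\{S_1,\dots,S_N\}$ be any large set, and put $\delta_i=\EE_{S_i}f-\EE f$. Then $\sum_i\delta_i=0$. We may assume that $\delta:=\min_i|\delta_i|>0$. Replacing $f$ by $-f$ if necessary, we may also assume that the proportion $\alpha$ of positive $\delta_i$ is at least $1/2$. Let $z_i=(1-\alpha)/\alpha$ if $\delta_i>0$, and let $z_i=-1$ otherwise. Then $|z_i|\le1$ and $\sum_iz_i=0$. For every $g$ of degree at most $t$, equation~\eqref{eq:design} gives $\EE_{S_i}(f-g)=\delta_i+\EE(f-g)$. Thus
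\[
\EE|f-g|\ \ge\ \frac1N\sum_iz_i\,\EE_{S_i}(f-g)\ =\ \frac1N\sum_iz_i\delta_i\ =\ \frac1{\alpha N}\sum_{i:\,\delta_i>0}\delta_i\ \ge\ \delta.\qedhere
\]
\end{proof}

We will apply these results to colorings in the following form.

\begin{lemma}\label{lem:reduction}
Let $1\le t<k$, $r\ge2$ and $\eta\in(0,1)$, and let $n$ be admissible and sufficiently large. Suppose that an $r$-coloring of $\binom{[n]}{k}$ has a color class $A$, of density $p$, with $|p-1/r|\ge\eta$ or $d_t(A)\ge3\eta$. Then there is a large set whose members all have discrepancy at least $\eta/2$.
\end{lemma}

\begin{proof}
If $|p-1/r|\ge\eta$, apply Lemma~\ref{lem:round} with every $x_i$ equal to $1$. Otherwise, apply Theorem~\ref{thm:minmax}. In both cases take $f=\one_A$ and $\varepsilon=\eta/2$. We obtain a large set in which every member $S$ satisfies $|\EE_S\one_A-1/r|\ge\eta/2$. Then some color has proportion at least $1/r+\eta/(2r)$ in $S$.
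\end{proof}

Call an $r$-coloring \emph{roughly balanced} if every color has density in $[\frac1{2r},\frac2r]$. By Lemma~\ref{lem:reduction}, to prove that $(t,k,r)$ is forcing it suffices to find $\delta>0$ such that, for large $n$,
\begin{equation}\label{eq:goal}
\text{every roughly balanced $r$-coloring has a color class $A$ with $d_t(A)\ge\delta$.}
\end{equation}
The resulting constant is $c=\min\{\delta/6,1/(4r)\}$.

\subsection{Proof of Theorem~\ref{thm:main}}

Let $V$ be a finite set and let $\ell>t$. A \emph{cube} $Q$ in $\binom V\ell$ consists of an $(\ell-t-1)$-set $C\subseteq V$ together with distinct points $v_1^0,v_1^1,\dots,v_{t+1}^0,v_{t+1}^1$ of $V\setminus C$. For $\varphi:\binom V\ell\to\RR$, put
\[
\partial_Q\varphi:=\sum_{\tau\in\{0,1\}^{t+1}}(-1)^{\tau_1+\dots+\tau_{t+1}}\,
\varphi\bigl(C\cup\{v_1^{\tau_1},\dots,v_{t+1}^{\tau_{t+1}}\}\bigr).
\]
These are the classical null designs of Graver and Jurkat~\cite{GJ}. We call $Q$ a \emph{switcher} for $\varphi$ if $\partial_Q\varphi\ne0$. This extends the switchers of~\cite{AHIL} and the gadgets of~\cite{GGS}. We use switchers only as witnesses that a function does not have low degree.

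We begin with functions that depend only on a partition of $V$. Let $\Lambda(m,\ell)$ be the set of vectors in $\mathbb Z_{\ge0}^m$ with sum $\ell$. Given a partition $V=V_1\cup\dots\cup V_m$, the \emph{type} of a set $I$ is $(|I\cap V_1|,\dots,|I\cap V_m|)$. To a function $h:\Lambda(m,\ell)\to\RR$ we attach the homogeneous polynomial
\[
F_h(y_1,\dots,y_m):=\sum_{a\in\Lambda(m,\ell)}h(a)\frac{y^a}{a!},
\]
where $y^a=\prod_iy_i^{a_i}$ and $a!=\prod_ia_i!$. Write $\sigma:=y_1+\dots+y_m$. The constant function $1$ has $F_1=\sigma^\ell/\ell!$. Suppose that $\sigma^\gamma$ divides $F_h$, where $\gamma\le\ell$. Then $F_h=\sigma^\gamma F_q$ for some $q:\Lambda(m,\ell-\gamma)\to\RR$, and comparing coefficients gives
\begin{equation}\label{eq:expand}
h(a)=\gamma!\sum_{b\in\Lambda(m,\ell-\gamma)}q(b)\prod_{i=1}^m\binom{a_i}{b_i}.
\end{equation}

\begin{lemma}\label{lem:pattern}
Let $V=V_1\cup\dots\cup V_m$ be a partition, let $h:\Lambda(m,\ell)\to\RR$, and let $\varphi(I)$ be the value of $h$ at the type of the $\ell$-set $I$.
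\begin{enumerate}
\item\label{it:suff} If $\sigma^{\ell-t}$ divides $F_h$, then $\varphi$ has degree at most $t$.
\item\label{it:nec} If all parts have size at least $2\ell$ and $\varphi$ has no switcher, then $\sigma^{\ell-t}$ divides $F_h$.
\end{enumerate}
\end{lemma}

\begin{proof}
The product in \eqref{eq:expand} counts the subsets of type $b$ in a set of type $a$. Taking $\gamma=\ell-t$ proves \ref{it:suff}.

For \ref{it:nec}, let $D_j=\partial/\partial y_j-\partial/\partial y_1$. The coefficient of $y^b/b!$ in $D_{j_1}\cdots D_{j_{t+1}}F_h$ equals $\partial_Q\varphi$, where $Q$ is any cube with $C$ of type $b$, with $v_i^0\in V_{j_i}$ and with $v_i^1\in V_1$. Such a cube exists, since it needs only $\ell+t+1\le2\ell$ points. So all these derivatives vanish. In the coordinates $\sigma,y_2,\dots,y_m$, the operator $D_j$ is differentiation with respect to $y_j$. Hence $F_h$ has degree at most $t$ in $y_2,\dots,y_m$ in these coordinates. Being homogeneous of degree $\ell$, it is divisible by $\sigma^{\ell-t}$.
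\end{proof}

The next lemma is where $\gamma(t)$ enters. It shows that an example with many parts always gives rise to one with two parts and the same exponent.

\begin{lemma}\label{lem:twoparts}
Let $m\ge2$ and $\gamma\ge1$. Suppose that $h:\Lambda(m,\ell)\to\{0,1\}$ is not constant and that $\sigma^\gamma$ divides $F_h$. Then, for some $1\le s\le\ell-\gamma$, there is a nonconstant polynomial of degree at most $s$ that maps $\{0,\dots,s+\gamma\}$ into $\{0,1\}$.
\end{lemma}

\begin{proof}
Since $F_h\ne0$, we have $\gamma\le\ell$. We use induction on $m$. If $m=2$, then \eqref{eq:expand} shows that $j\mapsto h(j,\ell-j)$ agrees on $\{0,\dots,\ell\}$ with a polynomial of degree at most $s=\ell-\gamma$. This polynomial is not constant, so $s\ge1$.

Let $m\ge3$. Restricting $h$ to the facet $\{a:a_i=0\}$ corresponds to setting $y_i=0$, which preserves the divisibility hypothesis. So we are done by induction unless $h$ is constant on each facet. As $m\ge3$, any two facets meet, and these constants are all equal. We may replace $h$ by $1-h$, because $F_{1-h}=\sigma^\ell/\ell!-F_h$. Thus we may assume that $h$ vanishes on every facet.

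Let $j$ be the least value of $a_m$ among the points with $h(a)=1$. Define $h':\Lambda(m-1,\ell-j)\to\{0,1\}$ by $h'(a')=h(a',j)$. This function takes the value $1$. It also takes the value $0$, because $(\ell-j,0,\dots,0,j)$ lies on the facet $a_2=0$. The term of $F_h$ of lowest order in $y_m$ is $y_m^jF_{h'}/j!$. The lowest order term of a product is the product of the lowest order terms, so $(y_1+\dots+y_{m-1})^\gamma$ divides $F_{h'}$. The induction hypothesis applied to $h'$ completes the proof.
\end{proof}

To pass from an arbitrary coloring to a bounded one, we sample. We sample groups of points instead of single points, which will make our constants independent of $k$. Let $t<\ell\le k$, and write $k=\ell q+z$ with $0\le z<\ell$. An \emph{$(\ell,M)$-sample} consists of independent uniformly random tuples $Z\in[n]^z$ and $W_1,\dots,W_M\in[n]^q$. It is \emph{proper} if all its entries are distinct, which happens with probability $1-o(1)$. For $I\in\binom{[M]}{\ell}$, let $B(I)$ be the set of entries of $Z$ and of the tuples $W_i$ with $i\in I$. For $A\subseteq\binom{[n]}{k}$, define $\varphi_A:\binom{[M]}{\ell}\to\{0,1\}$ by $\varphi_A(I)=\one[B(I)\in A]$.

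\begin{lemma}\label{lem:sample}
For an $(\ell,M)$-sample and every $A\subseteq\binom{[n]}{k}$,
\[
\PP(\varphi_A\text{ has a switcher})\le2^{t+1}M^{2\ell}d_t(A)+o(1).
\]
\end{lemma}

\begin{proof}
Condition on the sample being proper, so that each $B(I)$ is a uniformly random $k$-set. Fix a cube $Q$ in $\binom{[M]}{\ell}$. If $|T|\le t$, then for some $i\in[t+1]$ the set $T$ contains no entry of $W_{v_i^0}$ or $W_{v_i^1}$. So the terms of $\partial_Q$ applied to $I\mapsto\one[T\subseteq B(I)]$ cancel in pairs. By linearity, $\partial_Q$ annihilates $I\mapsto g(B(I))$ for every $g$ of degree at most $t$. Choose such a $g$ with $\EE|\one_A-g|=d_t(A)$. Since $\partial_Q\varphi_A$ is an integer, the triangle inequality gives
\[
\PP(\partial_Q\varphi_A\ne0)\le\EE|\partial_Q\varphi_A|\le2^{t+1}d_t(A).
\]
There are at most $M^{2\ell}$ cubes, and the lemma follows from the union bound.
\end{proof}

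We can now prove the key lemma of this section.

\begin{lemma}\label{lem:far}
For every $t$ there are $c_t,C_t>0$ such that, for every fixed $k\ge t+\gamma(t)$, each $A\subseteq\binom{[n]}{k}$ of density $p$ satisfies
\[
d_t(A)\ge c_t\bigl(p(1-p)\bigr)^{C_t}-o(1).
\]
\end{lemma}

\begin{proof}
Let $\ell=t+\gamma(t)$, let $L=L(\ell,2\ell,2)$ be given by Lemma~\ref{lem:Ramsey}, and let $M=2\ell L$. These numbers depend only on $t$. Take an $(\ell,M)$-sample, and let $p_Z=\EE[\varphi_A(I)\mid Z]$, which does not depend on $I$.

\begin{claim}\label{clm:link}
$\EE[p_Z(1-p_Z)]\ge\frac12p(1-p)-o(1)$.
\end{claim}

\begin{proof}[Proof of Claim~\ref{clm:link}]
Choose a uniformly random tuple in $[n]^k$, and let $F$ be the indicator that its entries form a member of $A$. Its mean is $p'=p-o(1)$. Since $k\ge\ell+z>2z$, we can take $Z$ and $Z'$ to be two disjoint groups of $z$ coordinates of this tuple. By symmetry, $\EE[F\mid Z]=p_Z$ and $\EE[F\mid Z']=p_{Z'}$. These two variables are independent, and each has covariance $\Var(p_Z)$ with $F$. Hence
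\[
0\le\Var(F-p_Z-p_{Z'})=p'(1-p')-2\Var(p_Z).
\]
It follows that $\EE[p_Z(1-p_Z)]=p'(1-p')-\Var(p_Z)\ge\frac12p'(1-p')$.
\end{proof}

Split $[M]$ into parts $V_1,\dots,V_{2\ell}$ of size $L$. Let $\mathcal E$ be the event that $\varphi_A$ equals $1$ on all transversals of $V_1,\dots,V_\ell$ and equals $0$ on all transversals of $V_{\ell+1},\dots,V_{2\ell}$. Given $Z$, these two requirements are independent. By Lemma~\ref{lem:box}, Jensen's inequality and Claim~\ref{clm:link},
\[
\PP(\mathcal E)\ge\EE\Bigl[\bigl(p_Z(1-p_Z)\bigr)^{L^\ell}\Bigr]\ge\Bigl(\frac{p(1-p)}2\Bigr)^{L^\ell}-o(1).
\]

Suppose that $\mathcal E$ holds. By Lemma~\ref{lem:Ramsey}, there are sets $U_i\subseteq V_i$ of size $2\ell$ on whose union $\varphi_A$ is given by a function $h:\Lambda(2\ell,\ell)\to\{0,1\}$ of the type. The event $\mathcal E$ ensures that $h$ takes both values. If $\varphi_A$ had no switcher, then $\sigma^{\gamma(t)}$ would divide $F_h$ by Lemma~\ref{lem:pattern}. Lemma~\ref{lem:twoparts} would then give a polynomial that contradicts Definition~\ref{def:gamma}. So $\varphi_A$ has a switcher whenever $\mathcal E$ holds. Lemma~\ref{lem:sample} now gives the result with $C_t=L^\ell$ and $c_t=2^{-L^\ell-t-1}M^{-2\ell}$.
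\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
In a roughly balanced $r$-coloring, the density $p$ of any color satisfies $p\ge1/(2r)$ and $1-p\ge1/(2r)$. By Lemma~\ref{lem:far}, statement~\eqref{eq:goal} holds with $\delta=\frac12c_t(2r)^{-2C_t}$. This number depends only on $t$ and $r$, so the theorem follows from Lemma~\ref{lem:reduction}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:small}}

For the first two parts we use $(k,M)$-samples. Such a sample is just a sequence of $M$ independent points. If it is proper, then a coloring of $\binom{[n]}{k}$ induces a coloring of $\binom{[M]}{k}$. By Lemma~\ref{lem:sample}, to prove \eqref{eq:goal} it suffices to show that, with probability bounded away from zero, $\varphi_A$ has a switcher for some color class $A$.

\begin{proof}[Proof of Theorem~\ref{thm:small}\ref{it:many}]
Theorem~\ref{thm:main} leaves finitely many values of $k$, so we may fix $k$. Take $M$ from Lemma~\ref{lem:canonical}, let $r\ge8M^{2k}$, and consider a roughly balanced $r$-coloring. Two given disjoint $k$-subsets of $[M]$ receive the same color with probability at most $2/r+o(1)$. So with probability at least $1/2$, the sample is proper and no two disjoint $k$-subsets of $[M]$ have the same color. We show that in this case there is a switcher.

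Take $U$ and $J$ from Lemma~\ref{lem:canonical}. As $U$ contains two disjoint $k$-sets, $J$ is not empty. Fix $i\in J$, and let $b_i$ be the $k$th smallest element of $U$. Label the $k-1$ elements of $U$ below $b_i$ as $b_1,\dots,b_{i-1},b'_{i+1},\dots,b'_k$. Label the $k$ elements above $b_i$ as $b'_1,\dots,b'_i,b_{i+1},\dots,b_k$. For $K\subseteq[k]$, let
\[
I_K=\{b'_j:j\in K\}\cup\{b_j:j\notin K\}.
\]
The $i$th smallest element of $I_\emptyset$ is $b_i$. If $I_K$ has the same color as $I_\emptyset$, then its $i$th smallest element is also $b_i$. This means that $i\notin K$ and that $K$ has equally many elements below and above $i$. In particular, $|K|$ is even. Therefore, if $A$ is the color class corresponding to $I_\emptyset$, then
\[
\sum_{K\subseteq[k]}(-1)^{|K|}\varphi_A(I_K)>0.
\]
Grouping the terms according to $K\setminus[t+1]$ writes the left side as a signed sum of quantities $\partial_Q\varphi_A$. One of these cubes $Q$ is a switcher.
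\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:small}\ref{it:three}]
Let $t\in\{2,3\}$ and $r\ge3$. Since $\gamma(t)=2$, we may assume that $k=t+1$. Let $m=3k$, $L=L(k,m,r)$ and $M=mL$. Split $[M]$ into three groups, each consisting of $k$ parts of size $L$. Consider a roughly balanced coloring. By Lemma~\ref{lem:box}, with probability at least $(2r)^{-3L^k}-o(1)$ the sample is proper and, for each $j\in[3]$, all transversals of the $j$th group have color $j$.

Suppose that this happens and that no color has a switcher. Lemmas~\ref{lem:Ramsey} and~\ref{lem:pattern} give a coloring of $\Lambda(m,k)$ that uses at least three colors, such that $\sigma$ divides $F_h$ for the indicator $h$ of each color. We derive a contradiction.

Set two variables of $F_h$ equal to $1$ and $-1$, and the others to $0$. This gives $\sum_j(-1)^j\binom kju(j)=0$, where $u(j)$ is the value of $h$ at the point with entries $j$ and $k-j$ in the two chosen coordinates. If $k=3$, then reducing modulo $3$ gives $u(0)=u(3)$. If $k=4$, then $u$ is constant by Lemma~\ref{lem:prime}. In both cases, all points of $\Lambda(m,k)$ with at most $t-1$ nonzero coordinates have the same color, which we call white.

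Let $h$ be the indicator of another color that is used, and write $F_h=\sigma P$. Then $P$ is a nonzero homogeneous polynomial of degree $t$ that vanishes whenever at most $t-1$ variables are nonzero. Hence
\[
P=\sum_{e\in\binom{[m]}{t}}q_e\prod_{i\in e}y_i .
\]
For $j\in e$, the coefficient of $y_j\prod_{i\in e}y_i$ in $F_h$ is $q_e$, so $q_e\in\{0,1/2\}$. Let $H=\{e:q_e=1/2\}$, which is not empty. The coefficients of the squarefree monomials of $F_h$ show that every $(t+1)$-set $K\subseteq[m]$ contains exactly $2h(\one_K)$ edges of $H$.

There are two colors other than white, and they give two such hypergraphs $H$ and $H'$. No $(t+1)$-set contains an edge of each, so $|e\cap e'|\le t-2$ for all $e\in H$ and $e'\in H'$. On the other hand, some such pair intersects. Indeed, if $e$ and $e'$ are disjoint and $v\in e'$, then the second edge of $H$ inside $e\cup\{v\}$ contains $v$. For $t=2$ this is a contradiction. For $t=3$, take intersecting edges $vab\in H$ and $vcd\in H'$. The second edge of $H$ inside $\{v,a,b,c\}$ contains $c$ and cannot contain both $v$ and $c$, so it is $abc$. In the same way $acd\in H'$. These two edges share two points, which is again a contradiction.
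\end{proof}

For the last two parts, by \eqref{eq:design} it suffices to construct colorings in which every color class has density $1/r+O(1/n)$ and has an indicator of degree at most $t=k-1$. For odd $k$, the next construction is the direct extension of the example in~\cite{GGS}. For even $k$, it is related to the $3$-graphs on a circle of Frankl and F\"uredi~\cite{FF}.

\begin{proof}[Proof of Theorem~\ref{thm:small}\ref{it:two}]
Suppose first that $k\ge3$ is odd. Given $W\subseteq[n]$, let $A$ consist of the $k$-sets that lie inside $W$ or inside its complement. The corresponding polynomial $(y_1^k+y_2^k)/k!$ is divisible by $y_1+y_2$, so $\one_A$ has degree at most $k-1$ by Lemma~\ref{lem:pattern}. The density of $A$ is $2^{1-k}+o(1)<1/2$ when $|W|=\lfloor n/2\rfloor$, and it is $1$ when $W=\emptyset$. Moving one point changes the density by at most $k/n$, so some $W$ gives density $1/2\pm k/n$.

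Now suppose that $k\ge4$ is even. Place the points of $[n]$ on a circle, with no two equal or antipodal. Let $A$ consist of the $k$-sets that lie in an open semicircle. Let $a_{vu}=1$ if $u$ lies in the open semicircle that starts clockwise from $v$, and let $a_{vu}=0$ otherwise. A member of $A$ has exactly one first point and one last point. Therefore
\[
2\cdot\one_A(B)=\sum_{v\in B}\Bigl(\prod_{u\in B\setminus\{v\}}a_{vu}+\prod_{u\in B\setminus\{v\}}(1-a_{vu})\Bigr)
=\sum_{v\in B}\ \sum_{T\subsetneq B\setminus\{v\}}(-1)^{|T|}\prod_{u\in T}a_{vu},
\]
where the top terms cancel because $k-1$ is odd. Each remaining term involves at most $k-1$ points of $B$, so $\one_A$ has degree at most $k-1$. For independent uniformly random positions, the expected density of $A$ is $k2^{1-k}\le1/2$. Start from a placement with density at most $1/2$, and move the points one at a time into a short arc, avoiding equal and antipodal pairs. The final density is $1$, so at some step it is $1/2\pm k/n$.

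In both cases we use $A$ and its complement as the two color classes.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:small}\ref{it:unbounded}]
Let $m$ be even and large in terms of $r$, and let $k=m^2+1$. Our families will be defined by partitions of $[n]$ in fixed real proportions. We work with their limiting densities as $n\to\infty$, since rounding the sizes of the parts causes an error of only $O(1/n)$. In the rest of this proof, asymptotic notation refers to $m\to\infty$.

Split $[n]$ into two halves $W$ and $W'$. For $0\le j<k/2$, let $A_j$ consist of the $k$-sets $B$ with $|B\cap W|\in\{j,k-j\}$. These families partition $\binom{[n]}{k}$, and $A_j$ has density $w_j=2^{1-k}\binom kj$. As $k$ is odd, $y_1+y_2$ divides $y_1^jy_2^{k-j}+y_1^{k-j}y_2^j$. So $\one_{A_j}$ has degree at most $k-1$. We will build each color mostly from the families $A_j$, and then correct its density using a small adjustable family.

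For $i\in[r-1]$, split $W$ into $m/2-i$ parts and $W'$ into $m/2+i$ parts. Let $E_i$ consist of the $k$-sets that have at least $m$ points in each of these $m$ parts. Its polynomial is
\[
\frac{\sigma\cdot(y_1\cdots y_m)^m}{(m+1)\,(m!)^m},
\]
so $\one_{E_i}$ has degree at most $k-1$. Moreover, $E_i\subseteq A_{j_i}\cup A_{j_i+1}$, where $j_i=m(m/2-i)$. We call the $2(r-1)$ distinct indices $j_i$ and $j_i+1$ \emph{reserved}. If the parts within each half are equal, then all parts have proportion at least $1/(m+2r)$. By Stirling's formula, the density of $E_i$ is then at least
\[
\lambda:=\frac{k!}{(m+1)(m!)^m(m+2r)^{m^2}}\ge\exp(-O(m\log m)).
\]
By continuously moving weight from one part of $W$ to another, we can give $E_i$ any density in $[0,\lambda]$. We can do this separately for each $i$.

\begin{claim}\label{clm:greedy}
There are disjoint sets $P_1,\dots,P_{r-1}$ of unreserved indices such that $1/r-\lambda\le\sum_{j\in P_i}w_j\le1/r$ for all $i$.
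\end{claim}

\begin{proof}[Proof of Claim~\ref{clm:greedy}]
Let $\eta=1/(30r)$. List the unreserved indices $j$ with $(1/2-\eta)k\le j<k/2$ in decreasing order, and deal them cyclically into $r-1$ piles. Their weights $w_j$ decrease along the list, each is $o(1)$, and their sum is $1-o(1)$. So every pile has weight $1/(r-1)-o(1)>1/r$.

Consecutive indices in a pile differ by at most $3r$, and $w_{j-1}/w_j=j/(k-j+1)\ge1-5\eta$ in our range. So each weight in a pile is at least $(1-5\eta)^{3r}\ge1/2$ times the previous one. The last index in a pile is at most $(1/2-\eta)k+3r$, and hence its weight is at most $\exp(-\Omega(m^2))<\lambda$.

Go through the $i$th pile in order, and add an index to $P_i$ whenever the total weight stays at most $1/r$. Some index is rejected, and at that moment the deficit from $1/r$ is smaller than the weight just examined. This remains true after every later step, since each weight is at least half the previous one. So the final deficit is smaller than $\lambda$.
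\end{proof}

For $i\in[r-1]$, let the $i$th color class be $E_i\cup\bigcup_{j\in P_i}A_j$, with $E_i$ adjusted so that this class has density exactly $1/r$. These classes are disjoint, and their indicators have degree at most $k-1$. The remaining $k$-sets form the $r$th class, which then has the same two properties.
\end{proof}

\section{Concluding remark}\label{sec:concluding}

Our results identify the exceptional colorings for every triple $(t,k,r)$. Consider a sequence of $r$-colorings, with $n$ admissible and tending to infinity. Then $\max_{\cL}\min_{S\in\cL}\disc(S)$ tends to zero if and only if every color class $A$ has density $1/r+o(1)$ and satisfies $d_t(A)=o(1)$. Necessity is Lemma~\ref{lem:reduction}. For sufficiency, \eqref{eq:design} shows that the average of $|\EE_S\one_A-\EE\one_A|$ over the members of any large set is at most $2d_t(A)$, and we sum this over the colors.

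Ai, He, Im and Lee~\cite{AHIL} also gave a version of their theorem in which the deviation is measured from the actual density of a color. For this version, the function $\gamma$ is the exact threshold in the following sense.

\begin{theorem}\label{thm:unbalanced}
Let $k\ge t+\gamma(t)$ and $p_0\in(0,1/2]$. There is $c=c(t,p_0)>0$ such that, for all large admissible $n$ and every $A\subseteq\binom{[n]}{k}$ of density $p\in[p_0,1-p_0]$, some large set $\cL$ of Steiner systems $S(t,k,n)$ satisfies
\[
\Bigl|\frac{|S\cap A|}{|S|}-p\Bigr|\ge c\qquad\text{for every }S\in\cL.
\]
Moreover, $\gamma$ is the pointwise smallest non-decreasing function with positive integer values for which this statement is true.
\end{theorem}

\begin{proof}
The first assertion follows from Theorem~\ref{thm:minmax} and Lemma~\ref{lem:far}. Let $\gamma'$ be a non-decreasing function with $1\le\gamma'(t)<\gamma(t)$ for some $t$. Then for some $s\in[t]$ there is a nonconstant polynomial $u$ of degree at most $s$ that maps $\{0,\dots,k\}$ onto $\{0,1\}$, where $k=s+\gamma'(t)\ge s+\gamma'(s)$. Fix $W\subseteq[n]$ of size $\lfloor n/2\rfloor$, and let $A$ consist of the $k$-sets $B$ with $u(|B\cap W|)=1$. Its density $p$ is bounded away from $0$ and $1$. Since $u(x)$ is a linear combination of the polynomials $\binom xj$ with $j\le s$, the function $\one_A$ has degree at most $s$. By \eqref{eq:design}, every $S(s,k,n)$ has exactly a proportion $p$ of its blocks in $A$. So the statement with $\gamma'$ fails for the pair $(s,k)$.
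\end{proof}

In particular, the boundedness conjecture of von zur Gathen and Roche is equivalent to the statement that the first assertion of Theorem~\ref{thm:unbalanced} holds whenever $k-t$ exceeds an absolute constant. The examples in the proof need not have density $1/2$, so they do not show that $\gamma$ is optimal in Theorem~\ref{thm:main}. The conjecture would give a positive answer to the following question.

\begin{question}
Is there an absolute constant $C$ such that $(t,k,r)$ is forcing for all $r\ge2$ whenever $k\ge t+C$?
\end{question}

By Theorem~\ref{thm:small}, the least possible value of $r_0(t)$ is finite for every $t$ but is not bounded. Our upper bound comes from the canonical Ramsey theorem and is probably far from the truth. The first triple that our results leave undecided is $(4,5,3)$.

\end{document}
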